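\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{a4wide}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\begin{document}
\title[Bounded functions in Bergman spaces]{Density of bounded analytic functions in\\ Bergman spaces of plane domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize, by means of analytic capacity and a Wiener test, the bounded open sets $G$ in the plane for which $H^\infty(G)$ is dense in the Bergman space $\cA^p(G)$, and we identify its closure in all cases. Nothing is assumed about the boundary, and the exponents for which density fails can form any open subset of $(2,\infty)$.
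\end{abstract}

\maketitle

\section{Introduction}

For which bounded open sets in the plane is every function in the Bergman space a norm limit of bounded analytic functions? We answer this question without any restriction on connectivity or on the boundary. Two capacities enter the answer. Analytic capacity singles out a part of the boundary, and a Sobolev capacity decides whether that part is large enough.

Throughout, $G$ is a bounded open subset of $\CC$, $K=\CC\setminus G$, $m$ is area measure, and $D(z,r)$ is the open disk with center $z$ and radius $r$. For $1<p<\infty$, the Bergman space $\cA^p(G)$ consists of the analytic functions in $L^p(G,m)$, and we set $q=p/(p-1)$.

The analytic capacity $\gamma(E)$ of a set $E$ is the supremum of $\lim_{z\to\infty}|zf(z)|$ over all $f$ that are analytic outside a compact subset of $E$, bounded by $1$, and zero at infinity. If $f$ is also required to be continuous on $\CC$, we obtain the continuous analytic capacity $\alpha(E)$. Our main object is the subset
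\begin{equation}\label{defP}
P=\Big\{z\in\CC:\ \int_0^1\frac{\gamma(K\cap D(z,r))}{r^2}\,dr=\infty\Big\}
\end{equation}
of $K$. It contains $\CC\setminus\overline G$. The divergence in \eqref{defP} is Melnikov's condition, familiar from the theory of peak points \cite{Me,GG}.

Let $B$ be the Bessel kernel of order one, which behaves like a multiple of $1/|z|$ at the origin, and let
\[
C_q(E)=\inf\big\{\|h\|_q^q:\ h\ge0,\ B*h\ge1\text{ on }E\big\}
\]
be the capacity associated with the Sobolev space $W^{1,q}=W^{1,q}(\CC)$. ``Quasi everywhere'' (q.e.) means outside a set of $C_q$ capacity zero. When $p\ge2$, a set $E$ is called $q$-thick at $z$ if
\begin{equation}\label{wiener}
\int_0^1\Big(\frac{C_q(E\cap D(z,r))}{r^{2-q}}\Big)^{p-1}\frac{dr}{r}=\infty .
\end{equation}
For $p=2$, this is Wiener's test from logarithmic potential theory.

Here is our main result. The range $p<2$ is much simpler and is discussed in Remark~2.

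\begin{thm}\label{main}
For $2\le p<\infty$, the following are equivalent.
\begin{enumerate}
\item[(a)] $H^\infty(G)$ is dense in $\cA^p(G)$.
\item[(b)] $C_q((U\cap K)\setminus E)=C_q(U\cap K)$ for every open set $U$ and every Borel set $E$ with $\gamma(E)=0$.
\item[(c)] $C_q(U\cap P)=C_q(U\cap K)$ for every open set $U$.
\item[(d)] $P$ is $q$-thick at quasi every point of $\partial G$.
\end{enumerate}
The same holds for the algebra $A(G)=H^\infty(G)\cap C(\overline G)$ in place of $H^\infty(G)$, if $\gamma$ is replaced by $\alpha$ in {\rm(b)} and in \eqref{defP}.
\end{thm}

There are two classical lines of work on this problem. The first concerns approximation by functions analytic in a neighborhood of $\overline G$. It was treated by Bers \cite{Be}, Havin \cite{Ha}, Bagby \cite{Ba}, and Hedberg \cite{H1,H2}; see \cite[Chapter 11]{AH} for an account and \cite{CFW} for recent results with weights and in several variables. The criteria found there have the form of (c) and (d), with $\CC\setminus\overline G$ in place of $P$. They imply (a), but they fail already for a slit disk. The second line is Hedberg's theorem that $H^\infty(G)$ is dense in $\cA^2(G)$ whenever $G$ is simply connected; see \cite{Sh,Bo}. As far as we know, no necessary and sufficient condition for (a) has been available for general $G$, even when $p=2$.

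The difficulty is that removable sets for $H^\infty$ need not be removable for $\cA^p$, and such a set may lie in the closure of the nonremovable part of the boundary. Theorem~\ref{main} says that this is the only obstruction and measures exactly when it takes effect.

Our second result identifies the functions that can be approximated, whether or not (a) holds. We write $\cA^p_b(G)$ for the closure of $H^\infty(G)$ in $\cA^p(G)$.

\begin{thm}\label{closure}
For $1<p<\infty$, the space $\cA^p_b(G)$ is the closure of the set of restrictions to $G$ of functions in $L^p_{\rm loc}(\CC)$ that are analytic outside some compact subset of $P$. Moreover, if $\psi$ is a conformal map of $G$ onto a bounded open set $G'$, then $f\mapsto(f\circ\psi)\psi'$ maps $\cA^2_b(G')$ onto $\cA^2_b(G)$.
\end{thm}

In particular, the conditions of Theorem~\ref{main} on $H^\infty(G)$ are conformally invariant when $p=2$. Our last result shows that they are not monotone in $p$, in either direction.

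\begin{thm}\label{exponents}
For every open set $\Sigma\subset(2,\infty)$, there is a compact set $E\subset[0,1)$ with the following property. If $G=\DD\setminus E$, where $\DD$ is the unit disk, and $1<p<\infty$, then $H^\infty(G)$ is dense in $\cA^p(G)$ if and only if $p\notin\Sigma$.
\end{thm}

We add five comments on these statements and on the method.
\vspace{3mm}

\textbf{1.} If $z$ lies in a component of $K$ with more than one point, then for small $r$ the set $K\cap D(z,r)$ contains a continuum of diameter at least $r/2$. Its analytic capacity is then at least $r/8$, so that $z\in P$. Hence (c) holds as soon as the one-point components of $K$ form a set of $C_q$ capacity zero. This covers all countably connected domains and all $p\ge2$, and it contains Hedberg's theorem.
\vspace{3mm}

\textbf{2.} For $1<p<2$, density holds if and only if $P$ is dense in $K$. Equivalently, $\gamma(K\cap D)>0$ for every open disk $D$ that meets $K$, that is, no boundary point is removable for $H^\infty(G)$. This case is within reach of Bers's theorem \cite{Be}; we will obtain it in passing in Section~2.
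\vspace{3mm}

\textbf{3.} For $p\ge2$, the absence of removable points is not enough, even if $G$ is regular for the Dirichlet problem. Let $F\subset[0,1]^2$ be the four-corner Cantor set, which has positive length and zero analytic capacity \cite{Ga}. Let $I_j$, $j\ge1$, be closed horizontal segments of length $\exp(-2^j)$ whose midpoints form a dense subset of $F$, and put $G=D(0,3)\setminus(F\cup\bigcup_jI_j)$. This is a regular domain without removable boundary points. For $U_N=D(0,2)\setminus\bigcup_{j\le N}I_j$ and $q\le 2$, we have
\[
C_q((U_N\cap K)\setminus F)\le\sum_{j>N}C_q(I_j)\to0 .
\]
On the other hand, every $U_N\cap K$ contains $F\setminus\bigcup_jI_j$, which has positive length and hence positive capacity. So (b) fails for every $p\ge2$. The example also shows that $\gamma$ cannot be replaced in \eqref{defP} by one-dimensional Hausdorff content, since that would give $P=K$.
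\vspace{3mm}

\textbf{4.} A bi-Lipschitz map of the plane changes $C_q$ by at most a bounded factor, and by a theorem of Tolsa \cite{T3} the same is true of $\gamma$ and $\alpha$. It follows from (d) that the density of $H^\infty(G)$, and that of $A(G)$, is invariant under such maps.
\vspace{3mm}

\textbf{5.} The deep ingredient in our proofs is Tolsa's solution of the semiadditivity problem \cite{T1,T2}. It has been applied before to mean approximation by polynomials and rational functions, through the study of Cauchy transforms of annihilators; see for instance \cite{BM,CY}. The passage to Sobolev spaces is Havin's \cite{Ha}, and the last step in the proof of Theorem~\ref{main} follows \cite{Ba,H2}. The main new point is Lemma~\ref{annih}, which determines the annihilator of $H^\infty(G)$. It comes from matching Vitushkin's localization estimate with a Poincar\'e inequality in which the same analytic capacity appears on the opposite side.

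\section{Proof of Theorem 1}

The proof takes five lemmas, all valid for $1<p<\infty$. In this section, $C$ and $c$ denote positive absolute constants. We first list the known results that we use.

The Cauchy transform of a compactly supported measure $\mu$ is $\widehat\mu(z)=\int(\zeta-z)^{-1}d\mu(\zeta)$; it satisfies $\db\widehat\mu=-\pi\mu$. We call $\mu$ \emph{admissible} if it is positive, has compact support, and $\widehat\mu\in L^\infty(\CC)$. Tolsa \cite{T1} proved the following.
\begin{enumerate}
\item[(T1)] Every bounded Borel set $E$ contains the support of an admissible measure $\mu$ with $\|\widehat\mu\|_\infty\le1$ and $\mu(\CC)\ge c\gamma(E)$.
\item[(T2)] $\gamma(\bigcup_jE_j)\le C\sum_j\gamma(E_j)$ for every sequence of Borel sets $E_j$.
\end{enumerate}
We also use the elementary facts that $\gamma(D(z,r))=r$, that $m(E)\le\pi\gamma(E)^2$ for Borel sets $E$, and that sets of zero length have zero analytic capacity.

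A function $u\in W^{1,q}$ is defined at each point as the limit of its averages over small disks centered there, and as $0$ if this limit does not exist. This representative is Borel and quasicontinuous. The potentials $B*h$, $h\in L^q$, are also quasicontinuous members of $W^{1,q}$. Since quasicontinuous functions that agree a.e. agree q.e., truncations and products with smooth functions can be computed pointwise q.e. We set
\[
W(E)=\{u\in W^{1,q}:\ u=0\text{ q.e. on }E\}.
\]
The facts just mentioned and the next three are found in \cite[Chapters 2, 5, 6, and 9]{AH}.
\begin{enumerate}
\item[(S1)] Sets of $C_q$ capacity zero have zero length. If $u\in W^{1,q}$, then quasi every $z$ is a Lebesgue point of $u$ and satisfies $\int_{D(z,1)}|\nabla u(\zeta)|\,|\zeta-z|^{-1}dm(\zeta)<\infty$.
\item[(S2)] (Havin, Bagby.) If $\Omega$ is open, then the closure of $C_0^\infty(\Omega)$ in $W^{1,q}$ is $W(\CC\setminus\Omega)$.
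\item[(S3)] (The Kellogg property \cite{HW} and fine continuity.) Let $q\le2$. Every set is $q$-thick at quasi every one of its points. If $u\in W^{1,q}$, then $u=0$ at quasi every point where the zero set of $u$ is $q$-thick.
\end{enumerate}

The first lemma is Vitushkin's localization estimate \cite{V}. We recall its short proof.

\begin{lem}\label{vit}
Let $f\in L^\infty(\CC)$ be analytic outside a closed set $X$, let $D$ be an open disk of radius $r$, and let $\chi\in C_0^\infty(D)$. Then
\[
\Big|\int f\,\db\chi\,dm\Big|\le Cr\|\nabla\chi\|_\infty\|f\|_\infty\,\gamma(X\cap D).
\]
\end{lem}

\begin{proof}
The function
\[
T(z)=\chi(z)f(z)+\frac1\pi\int\frac{f(\zeta)\db\chi(\zeta)}{\zeta-z}\,dm(\zeta)
\]
is bounded by $Cr\|\nabla\chi\|_\infty\|f\|_\infty$. Since $\db T=\chi\db f$, it is analytic outside the compact set $X\cap\supp\chi$. Finally, $zT(z)\to-\pi^{-1}\int f\db\chi\,dm$ as $z\to\infty$.
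\end{proof}

The second lemma is a Kellogg property for analytic capacity. It rests on the estimate behind Melnikov's criterion \cite{Me} and is probably known to specialists.

\begin{lem}\label{kellogg}
The set $P$ is Borel, and $\gamma(K\setminus P)=m(K\setminus P)=0$.
\end{lem}

\begin{proof}
Put $S_\delta(z)=\int_0^\delta\gamma(K\cap D(z,r))r^{-2}dr$. The function $z\mapsto\gamma(K\cap D(z,r))$ is lower semicontinuous, because $\gamma$ is defined through compact subsets. By Fatou's lemma, so is $S_\delta$, and therefore $P$ is Borel. The inequality $m(E)\le\pi\gamma(E)^2$ shows that every point of density of $K$ is in $P$. Hence $m(K\setminus P)=0$.

Let $\varepsilon>0$ be a small absolute constant. The closed sets $\{z\in K:S_{1/n}(z)\le\varepsilon\}$ cover $K\setminus P$. By (T2), it is thus enough to show that $\gamma(F)=0$ when $F\subset K$ is a nonempty compact set such that, for some $\delta>0$,
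\[
S_\delta\le\varepsilon\ \text{ on }F\qquad\text{and}\qquad\diam F\le\delta/64 .
\]
Such a set misses $P$ and so has area zero. Let $f$ be bounded and analytic outside $F$, with $f(\infty)=0$. Take $w$ with $0<d=\dist(w,F)\le\delta/64$, and $z\in F$ with $|z-w|=d$. Let $N$ be the least integer with $2^Nd>d+\diam F$; then $2^{N+4}d\le\delta$.

Choose smooth functions $\chi_j$, $-1\le j\le N$, supported in $\{2^{j-1}d\le|\zeta-w|\le2^{j+1}d\}$, such that $|\nabla\chi_j|\le C/(2^jd)$ and $\chi=\sum_j\chi_j$ equals $1$ on $\{d/2\le|\zeta-w|\le2^Nd\}$. This annulus is a neighborhood of $F$. The Cauchy--Green formula for the smooth function $(1-\chi)f$ gives
\[
f(w)=\frac1\pi\sum_{j=-1}^N\int f(\zeta)\,\db\Big(\frac{\chi_j(\zeta)}{\zeta-w}\Big)dm(\zeta).
\]
The $j$th test function is supported in $D(z,2^{j+3}d)$, and its gradient is at most $C(2^jd)^{-2}$. By Lemma~\ref{vit},
\[
|f(w)|\le C\|f\|_\infty\sum_{j=-1}^N\frac{\gamma(K\cap D(z,2^{j+3}d))}{2^jd}
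\le C\|f\|_\infty S_\delta(z)\le C\varepsilon\|f\|_\infty .
\]
The maximum principle now yields $\|f\|_\infty\le C\varepsilon\|f\|_\infty$. If $C\varepsilon<1$, then $f=0$, and so $\gamma(F)=0$.
\end{proof}

It follows that every $u\in W(P)$ vanishes a.e. on $K$. Hence it has compact support, and
\begin{equation}\label{gradzero}
\nabla u=0\quad\text{a.e. on }K\qquad(u\in W(P)).
\end{equation}

Next we check that Sobolev functions can be integrated against admissible measures.

\begin{lem}\label{pair}
An admissible measure $\mu$ vanishes on sets of $C_q$ capacity zero. If $v\in W^{1,q}$ has compact support, then $v\in L^1(\mu)$ and
\begin{equation}\label{green}
\int v\,d\mu=\frac1\pi\int\widehat\mu\,\db v\,dm .
\end{equation}
\end{lem}

\begin{proof}
For smooth $v$, \eqref{green} is the identity $\db\widehat\mu=-\pi\mu$. By mollification, it holds for Lipschitz $v$ with compact support. Applying it to $|v|$, we find for such $v$ that
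\begin{equation}\label{trace}
\int|v|\,d\mu\le C\|\widehat\mu\|_\infty\|\nabla v\|_1 .
\end{equation}
In particular, $\mu(D(z,r))\le C\|\widehat\mu\|_\infty r$. So $\mu$ vanishes on sets of zero length, and the first assertion follows from (S1). For general $v$, the mollifications of $v$ form a Cauchy family in $L^1(\mu)$ by \eqref{trace}. They converge to $v$ at its Lebesgue points, hence $\mu$-a.e., and we may pass to the limit in \eqref{green}.
\end{proof}

The fourth lemma contains a Poincar\'e inequality modeled on those of Maz'ya \cite{Ma}, with analytic capacity in place of a Sobolev capacity. We write $N(u)=\{z\in K:u(z)\ne0\}$, and $2D$ for the disk concentric with $D$ and of twice the radius.

\begin{lem}\label{poinc}
A function $u\in W^{1,q}$ belongs to $W(P)$ if and only if $\gamma(N(u))=0$. In that case, for every open disk $D$ of radius $r$,
\begin{equation}\label{poincare}
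\frac{\gamma(K\cap D)}{r^2}\int_{2D}|u|\,dm\le C\int_{2D}|\nabla u|\,dm .
\end{equation}
\end{lem}

\begin{proof}
If $u\in W(P)$, then $N(u)\cap P$ has zero length, and $\gamma(N(u))=0$ by Lemma~\ref{kellogg} and (T2).

Suppose now that $\gamma(N(u))=0$. By (T2) and (T1), there is an admissible $\mu$, supported in $(K\cap D)\setminus N(u)$, with $\|\widehat\mu\|_\infty\le1$ and $\mu(\CC)\ge c\gamma(K\cap D)$. Let $a$ be the mean of $u$ over $2D$. The ordinary Poincar\'e inequality reads
\begin{equation}\label{ordinary}
\frac1r\int_{2D}|u-a|\,dm\le C\int_{2D}|\nabla u|\,dm .
\end{equation}
Take $\chi\in C_0^\infty(2D)$ with $\chi=1$ on $D$ and $|\nabla\chi|\le C/r$. The function $v=\chi(a-u)$ equals $a$ almost everywhere with respect to $\mu$. Thus \eqref{green} and \eqref{ordinary} give
\[
|a|\,\gamma(K\cap D)\le C\|\nabla v\|_1\le C\int_{2D}|\nabla u|\,dm .
\]
Since $\gamma(K\cap D)\le r$, this estimate and \eqref{ordinary} together prove \eqref{poincare}.

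It remains to deduce that $u\in W(P)$. Let $z$ be a point with the two properties in (S1) and with $u(z)\ne0$. By \eqref{poincare}, there is $0<\delta<1/2$ such that
\[
\gamma(K\cap D(z,r))\le\frac C{|u(z)|}\int_{D(z,2r)}|\nabla u|\,dm,\qquad 0<r<\delta .
\]
Dividing by $r^2$ and integrating, we obtain
\[
\int_0^\delta\frac{\gamma(K\cap D(z,r))}{r^2}\,dr\le\frac C{|u(z)|}\int_{D(z,1)}\frac{|\nabla u(\zeta)|}{|\zeta-z|}\,dm(\zeta)<\infty .
\]
Hence $z\notin P$, and so $u=0$ q.e. on $P$.
\end{proof}

We can now compute the annihilator of $H^\infty(G)$. Functions in $L^q(G)$ are extended by zero to the whole plane.

\begin{lem}\label{annih}
For $g\in L^q(G)$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\int_Gfg\,dm=0$ for every $f\in H^\infty(G)$.
\item[(ii)] $\int_G\widehat\mu\,g\,dm=0$ for every admissible $\mu$ with support in $P$.
\item[(iii)] $g=\db u$ for some $u\in W(P)$.
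\end{enumerate}
\end{lem}

\begin{proof}
Clearly (i) implies (ii). Assume (ii), and put
\[
u(z)=\frac1\pi\int_G\frac{g(\zeta)}{z-\zeta}\,dm(\zeta).
\]
Then $\db u=g$, and $u\in W^{1,q}_{\rm loc}$ by the Calder\'on--Zygmund theorem. If $z\notin\overline G$, then $\zeta\mapsto(z-\zeta)^{-1}$ coincides on $G$ with the Cauchy transform of normalized area measure on a small disk about $z$. So $u=0$ outside $\overline G$, and $u\in W^{1,q}$. By (ii) and \eqref{green}, $\int u\,d\mu=0$ for every admissible $\mu$ with support in $P$. Therefore none of the four bounded Borel sets
\[
\{z\in P:\ \operatorname{Re}(i^ku(z))>0\},\qquad k=0,1,2,3,
\]
contains the support of a nonzero admissible measure. By (T1), they have zero analytic capacity. Lemma~\ref{kellogg} and (T2) give $\gamma(N(u))=0$, and (iii) follows from Lemma~\ref{poinc}.

Assume (iii), and let $f\in H^\infty(G)$, extended by zero. Let $u_\delta$ be the standard mollification of $u$, with kernel supported in $D(0,\delta)$. Let $D_j$ be the disks of radius $\delta$ centered at the points of $\delta(\mathbb Z+i\mathbb Z)$, and choose a partition of unity $\chi_j\in C_0^\infty(D_j)$ with $|\nabla\chi_j|\le C/\delta$. Then
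\[
\|\nabla(\chi_ju_\delta)\|_\infty\le\frac C{\delta^3}\int_{2D_j}|u|\,dm .
\]
Using first Lemma~\ref{vit} and then \eqref{poincare}, we get
\[
\Big|\int f\,\db(\chi_ju_\delta)\,dm\Big|
\le C\|f\|_\infty\frac{\gamma(K\cap D_j)}{\delta^2}\int_{2D_j}|u|\,dm
\le C\|f\|_\infty\int_{2D_j}|\nabla u|\,dm .
\]
The left side is zero unless $D_j$ meets $K$, and the disks $2D_j$ have bounded overlap. Summation over $j$ gives
\[
\Big|\int f\,\db u_\delta\,dm\Big|\le C\|f\|_\infty\int_{\{\dist(\cdot,K)<3\delta\}}|\nabla u|\,dm .
\]
As $\delta\to0$, the left side tends to $|\int_Gfg\,dm|$. The integral on the right tends to $\int_K|\nabla u|\,dm$, which is zero by \eqref{gradzero}. This proves (i).
\end{proof}

\subsection*{Proof of Theorem~\ref{main}}
Let at first $1<p<\infty$. By Weyl's lemma and the Hahn--Banach theorem, the annihilator of $\cA^p(G)$ in $L^q(G)$ is the closure of $\db C_0^\infty(G)$. On $C_0^\infty(G)$, the norm $\|\db u\|_q$ is equivalent to the norm of $W^{1,q}$, by the Calder\'on--Zygmund theorem and the boundedness of $G$. So by (S2) this annihilator is $\db W(K)$. By Lemma~\ref{annih}, the annihilator of $H^\infty(G)$ is $\db W(P)$. Since $\db$ is injective on functions with compact support,
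\begin{equation}\label{key}
H^\infty(G)\text{ is dense in }\cA^p(G)\quad\Longleftrightarrow\quad W(P)=W(K).
\end{equation}
If $p<2$, then the functions in $W^{1,q}$ are continuous and points have positive capacity. In this case the right side of \eqref{key} says that $P$ is dense in $K$, which together with Lemma~\ref{kellogg} proves Remark~2. From here on, $p\ge2$.

Suppose that (a) holds, and let $U$ and $E$ be as in (b). Let $h\ge0$ be a function in $L^q$ such that $v=B*h\ge1$ on $(U\cap K)\setminus E$. For $\chi\in C_0^\infty(U)$, the function $u=\chi\max(1-v,0)$ belongs to $W(K\setminus E)$. Hence $\gamma(N(u))=0$ by (S1) and (T2), and Lemma~\ref{poinc} shows that $u\in W(P)=W(K)$. Letting $\chi$ run through a suitable sequence, we see that $v\ge1$ q.e. on $U\cap K$. Thus $C_q(U\cap K)\le\|h\|_q^q$, and (b) follows when we take the infimum over $h$.

By Lemma~\ref{kellogg}, (c) is the special case $E=K\setminus P$ of (b). If (c) holds, then $P$ and $K$ are $q$-thick at the same points, and (d) follows from the first part of (S3).

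Suppose finally that (d) holds, and let $u\in W(P)$. The zero set of $u$ contains $P$ up to a set of capacity zero, so it is $q$-thick at quasi every point of $\partial G$. By the second part of (S3), $u=0$ q.e. on $\partial G$. The rest of $K$ is contained in $P$. Hence $u\in W(K)$, and (a) follows from \eqref{key}.

We now consider $A(G)$. Replace $\gamma$ by $\alpha$ throughout, and require of an admissible measure that $\widehat\mu$ also agree a.e. with a continuous function on $\CC$. Then (T1) and (T2) remain true by \cite{T2}, and so do the three elementary facts listed after them. Lemma~\ref{vit} holds for continuous $f$, because $T$ is then continuous. It is applied twice. In Lemma~\ref{kellogg}, the function $f$ is now continuous by the definition of $\alpha$. In Lemma~\ref{annih}, we extend $f\in A(G)$ to a bounded continuous function on $\CC$ instead of extending it by zero; the limit of $\int f\db u_\delta\,dm$ is unchanged, since $g=0$ on $K$. No other step is affected. \qed

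\section{Proof of Theorem 2}

By Lemma~\ref{annih} and the Hahn--Banach theorem, a function $f\in\cA^p(G)$ belongs to $\cA^p_b(G)$ if and only if
\begin{equation}\label{test}
\int_Gf\,\db u\,dm=0\qquad\text{for every }u\in W(P).
\end{equation}
The conformal invariance will come from one application of this test.

\begin{lem}\label{deriv}
If $h\in H^\infty(G)$ and $h'\in\cA^2(G)$, then $h'\in\cA^2_b(G)$.
\end{lem}

\begin{proof}
Here $q=2$. Extend $h$ by zero, and let $u\in W(P)$. For $\chi\in C_0^\infty(\CC)$ we have $\chi u\in W(P)$, so that $\int h\,\db(\chi u)\,dm=0$. This says that $\db(hu)=h\db u$ in the sense of distributions on $\CC$. By Plancherel's theorem, $hu\in W^{1,2}$.

Let now $u,v\in W(P)$ be bounded. The identity
\[
\int(\partial f_1\,\db f_2-\db f_1\,\partial f_2)\,dm=0
\]
holds for all $f_1,f_2\in W^{1,2}$. We apply it to the pairs $(hu,v)$ and $(hv,u)$ and add. By \eqref{gradzero}, the integrands vanish a.e. on $K$. On $G$, the terms that do not contain $h'$ cancel, and we are left with
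\[
\int_Gh'\,\db(uv)\,dm=0 .
\]
Given $w\ge0$ in $W(P)$, take $u_n=\min(\max(w-1/n,0),n)$ and $v_n=\min(nw,1)$. Then $u_nv_n=u_n\to w$ in $W^{1,2}$, whence $\int_Gh'\db w\,dm=0$. Since $W(P)$ is spanned by its nonnegative elements, $h'$ satisfies \eqref{test}.
\end{proof}

\subsection*{Proof of Theorem~\ref{closure}}
Let $X$ be the linear space of restrictions described in the theorem. It contains $\widehat\mu|_G$ for every admissible $\mu$ with support in $P$. By Lemma~\ref{annih}, every functional that annihilates $X$ also annihilates $H^\infty(G)$. So $\cA^p_b(G)$ lies in the closure of $X$.

Conversely, let $f\in L^p_{\rm loc}(\CC)$ be analytic outside a compact set $F\subset P$, and let $D$ be an open disk containing $\overline G\cup F$. The complement of $D\setminus F$ is contained in $P$. By (S2), every $u\in W(P)$ is a limit in $W^{1,q}$ of functions in $C_0^\infty(D\setminus F)$, and so $\int f\db u\,dm=0$. In view of \eqref{gradzero}, this is \eqref{test}. Thus $X\subset\cA^p_b(G)$.

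For the second assertion, note that $\psi$ is bounded and that $\|\psi'\|_2^2=m(G')<\infty$. By Lemma~\ref{deriv}, $\psi'\in\cA^2_b(G)$. This space is invariant under multiplication by $H^\infty(G)$, so it contains $(f\circ\psi)\psi'$ for every $f\in H^\infty(G')$. The map $f\mapsto(f\circ\psi)\psi'$ is an isometry and therefore takes $\cA^2_b(G')$ into $\cA^2_b(G)$. The same argument applied to $\psi^{-1}$ shows that it is onto. \qed

\section{Proof of Theorem 3}

It is convenient to use the parameter
\[
s=s(p)=2-q=\frac{p-2}{p-1},
\]
which increases from $0$ to $1$ as $p$ runs through $[2,\infty)$. We need three standard estimates of capacity \cite[\S\S 2.5, 4.5, 5.1]{AH}. First, if $s>0$, an interval of length $\ell\le1$ has capacity at most $C\ell^s$. Second, if $0<b<1$, a compact set with finite and positive $b$-dimensional Hausdorff measure has positive capacity exactly when $s<b$. Third, Wolff's inequality \cite{HW} implies that
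\begin{equation}\label{wolff}
C_q(X)^{p-1}\,\sup_{x\in\CC}\int_0^1\Big(\frac{\nu(D(x,t))}{t^s}\Big)^{p-1}\frac{dt}t\ge c
\end{equation}
for every probability measure $\nu$ on a compact set $X$. Constants may now depend on $p$ and on the numbers $a$ and $b$ of the next lemma, which produces one interval of bad exponents.

\begin{lem}\label{block}
Let $0<a<b<1$. There is a compact subset of $[0,1]$ which is the disjoint union of a compact set $F$ of zero length and a relatively dense set $J$, the latter a countable union of nondegenerate closed intervals, such that:
\begin{enumerate}
\item[(i)] if $b\le s<1$, then $C_q(F)=0$;
\item[(ii)] if $a<s<b$, then $C_q(F)>0$, and there are open sets $U\supset F$ with $C_q(U\cap J)$ arbitrarily small;
\item[(iii)] if $0\le s\le a$, then $J$ is $q$-thick at every point of $F$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\lambda=2^{-1/b}<1/2$. Let $F\subset[0,1]$ be the symmetric Cantor set whose $n$th generation consists of $2^n$ intervals of length $\lambda^n$, $n\ge0$. Its $b$-dimensional Hausdorff measure is finite and positive. Let $J_n$ be the union of the $2^n$ closed intervals of length
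\[
\ell_n=\eta(n+1)2^{-n/a}
\]
concentric with those of the $n$th generation. Since $a<b$, we can choose $\eta>0$ so that $\ell_n<(1-2\lambda)\lambda^n$ for all $n$. Then $J=\bigcup_nJ_n$ is disjoint from $F$, and its closure is $F\cup J$.

Assertion (i) and the first part of (ii) are immediate. If $s>a$, then
\[
\sum_nC_q(J_n)\le C\sum_n2^n\ell_n^s<\infty,
\]
and the sets $U=\CC\setminus(J_0\cup\dots\cup J_N)$ complete the proof of (ii).

To prove (iii), fix $z\in F$ and $k\ge1$, and let $I$ be the interval of the $k$th generation that contains $z$. For $n>k$, let $\nu$ be normalized length on $J_n\cap I$. If $k\le j\le n$, an interval of generation $j$ has $\nu$-measure at most $2^{k-j}=2^k\lambda^{jb}$, and a disk of radius at most $\lambda^j$ meets at most four such intervals. Hence, for every $x$,
\[
\nu(D(x,t))\le
\begin{cases}
1,&\lambda^k\le t\le1,\\
C2^kt^b,&\lambda^n\le t\le\lambda^k,\\
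C2^{k-n}\min(1,t/\ell_n),&0<t\le\lambda^n .
\end{cases}
\]
As $s<b$, the first two ranges contribute at most $Ck\lambda^{-ks(p-1)}$ to the integral in \eqref{wolff}. The third contributes at most $C(2^{k-n}\ell_n^{-s})^{p-1}$ if $0<s\le a$, and at most $Cn2^{k-n}$ if $s=0$. In both cases it tends to zero as $n\to\infty$. Choosing $n$ large, we infer from \eqref{wolff} that
\[
C_q(J\cap I)^{p-1}\ge\frac ck\,\lambda^{ks(p-1)} .
\]
Since $I\subset D(z,r)$ for $r>\lambda^k$, the range $\lambda^k<r\le\lambda^{k-1}$ contributes at least $c/k$ to the integral \eqref{wiener} for $J$. That integral therefore diverges.
\end{proof}

\subsection*{Proof of Theorem~\ref{exponents}}
If $\Sigma$ is empty, take $E=\emptyset$. Otherwise, write
\[
s(\Sigma)=\bigcup_{k\ge1}(a_k,b_k),\qquad 0<a_k<b_k<1,
\]
with repetitions allowed. Let $E^{(k)}=F^{(k)}\cup J^{(k)}$ be an affine copy, placed in $[2^{-2k-1},2^{-2k}]$, of the set that Lemma~\ref{block} gives for $a_k$ and $b_k$. A similarity changes $C_q$ by at most a bounded factor, so (i)--(iii) hold for the copy. Put $E=\{0\}\cup\bigcup_kE^{(k)}$ and $G=\DD\setminus E$.

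By Remark~1, $P$ contains $\CC\setminus\DD$ and all the sets $J^{(k)}$. It is therefore dense in $K$, and Remark~2 settles the range $1<p<2$.

Let $p\ge2$ and $p\notin\Sigma$. For each $k$, either $C_q(F^{(k)})=0$ by (i), or $P$ is $q$-thick at every point of $F^{(k)}$ by (iii). The origin has capacity zero. All other points of $\partial G$ belong to $P$, and $P$ is $q$-thick at quasi every one of them by (S3). So condition (d) of Theorem~\ref{main} is satisfied, and $H^\infty(G)$ is dense in $\cA^p(G)$.

If $p\in\Sigma$, then $a_k<s<b_k$ for some $k$. By (ii), there is an open set $U\supset F^{(k)}$ with $U\cap K\subset E^{(k)}$ and
\[
C_q\big((U\cap K)\setminus F^{(k)}\big)=C_q(U\cap J^{(k)})<C_q(F^{(k)})\le C_q(U\cap K).
\]
Since $\gamma(F^{(k)})=0$, condition (b) fails, and $H^\infty(G)$ is not dense in $\cA^p(G)$. \qed

\end{document}
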